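\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=6.3in,textheight=8.7in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{question}{Question}

\title{A Short Construction of\\ Uniquely $K^{(k)}_r$-saturated Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-uniform hypergraph is \emph{uniquely $K_r^{(k)}$-saturated} if it has no clique on $r$ vertices, while each missing edge completes exactly one such clique. It is \emph{primitive} if every vertex lies in a missing edge. Gy\'arf\'as, Hartke, and Viss proved that when $4\le k<r\le 2k-3$, there are primitive examples of every order $n>r$. We prove this theorem in a few lines, directly from the definitions, by altering the standard non-primitive example at three vertices. The same argument gives more: for all $r>k\ge 4$, there is a primitive example of every order $n>r$ with $n\ge 2r-2k+3$. We also shorten the verification of the second construction of Gy\'arf\'as, Hartke, and Viss, and for $k\ge4$ we close the gap between their two ranges.
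\end{abstract}

\section{Introduction}

A graph is \textit{$K_r$-saturated} if it is a maximal $K_r$-free graph on its vertex set. Erd\H{o}s, Hajnal, and Moon~\cite{EHM} determined the sparsest such graphs, and Bollob\'as~\cite{Bollobas} extended their result to uniform hypergraphs. In these extremal examples, every missing edge completes only one $r$-clique. They also contain \textit{dominating vertices}, meaning vertices that lie in no missing edge.

Graphs that have the first feature without the second are scarce. For $r=3$, Cooper, Lenz, LeSaulnier, Wenger, and West~\cite{Cooper} identified them as the Moore graphs of diameter two. Hartke and Stolee~\cite{HS} found further examples for larger $r$, and Li, Zhang, and Xu~\cite{LZX} recently classified those with $r=4$ and large maximum degree. A conjecture of Cooper (see~\cite{GHV}) asserts that each $r$ admits only finitely many.

Gy\'arf\'as, Hartke, and Viss~\cite{GHV} introduced the corresponding problem for hypergraphs. Let $2\le k<r<n$, and write $K_r^{(k)}$ for the hypergraph consisting of all $k$-subsets of an $r$-set. A \textit{non-edge} of a $k$-uniform hypergraph $H$ on $n$ vertices is a $k$-subset of $V(H)$ that is not an edge. We call $H$ \textit{uniquely $K_r^{(k)}$-saturated} if it is $K_r^{(k)}$-free and $H+e$ has exactly one copy of $K_r^{(k)}$ for each non-edge $e$. Such a hypergraph is \textit{primitive} if it has no dominating vertex.

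The main theorem of that paper~\cite[Theorem~2]{GHV} states that if $4\le k<r\le 2k-3$, then primitive uniquely $K_r^{(k)}$-saturated hypergraphs exist for all $n>r$. The only earlier proof known to us is the original one. It first translates the problem into a covering problem for an $(n-k)$-uniform ``complementary hypergraph''. It then builds that hypergraph from two stars, and it shows that each edge has just one $(n-r)$-subset lying in no other edge by constructing, case by case, a second edge through every other such subset.

The proof given here needs neither step. We choose the non-edges so that an $r$-set either visibly contains two of them, or contains a number of them that is determined by which of three fixed vertices it includes. The restriction $r\le 2k-3$ plays no role in this count, and we obtain infinitely many primitive examples for every pair $r>k\ge4$.

A second construction in~\cite{GHV}, based on colorings of Johnson graphs, applies when $r$ is large compared with $n-r$. We verify it by the pigeonhole principle in place of the original double count, and we show that its range meets ours.

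\section{Counting Non-edges}\label{sec:count}

Call an $r$-set of vertices \textit{tight} if it contains exactly one non-edge of $H$. The copies of $K_r^{(k)}$ created by adding a non-edge $e$ are those on the tight sets containing $e$. The definitions therefore say that $H$ is a primitive uniquely $K_r^{(k)}$-saturated hypergraph exactly when it has the following properties:
\begin{enumerate}
\item Every $r$-set contains a non-edge.
\item Every non-edge lies in exactly one tight set.
\item Every vertex lies in a non-edge.
\end{enumerate}

\section{The Three-Vertex Construction}

In the example of Bollob\'as~\cite{Bollobas}, the vertex set is split into a set $P$ of size $r-k$ and a set $Y$, and the non-edges are all $k$-subsets of $Y$. Only Property~3 fails, and it fails only on $P$. To repair it, fix three vertices $a,b,c$ of $Y$ and consider the non-edges through both $a$ and $b$. We discard those that avoid $c$, and in each of the others we exchange $c$ for an arbitrary vertex of $P$.

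For example, take $k=4$, $Y=\{a,b,c,y,z\}$, and $P=\{p,q\}$. One outcome is the list of non-edges $acyz$, $bcyz$, $abyp$, $abzq$. Their tight $6$-sets are obtained by omitting $b$, $a$, $z$, $y$, respectively, while omitting $c$, $p$, or $q$ leaves at least two non-edges.

The last sentence of the following theorem contains~\cite[Theorem~2]{GHV}.

\begin{theorem}\label{thm:main}
Let $4\le k<r<n$. If
\[
r-k\le\binom{n-r+k-3}{k-3},
\]
then there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $n$. In particular, if $r\le 2k-2$, then there is one of every order $n>r$.
\end{theorem}

\begin{proof}
Split $n$ vertices into a set $P$ of size $r-k$ and a set $Y$ of size $n-r+k\ge k+1$. Fix distinct $a,b,c\in Y$ and put $Z=Y\setminus\{a,b,c\}$. By hypothesis, there is a surjection $\varphi\colon\binom{Z}{k-3}\to P$. Let the non-edges of $H$ be
\begin{itemize}
\item[(I)] the $k$-subsets of $Y$ that do not contain both $a$ and $b$, and
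\item[(II)] the sets $T\cup\{a,b,\varphi(T)\}$ with $T\in\binom{Z}{k-3}$.
\end{itemize}
The first type covers $Y$ and the second covers $P$, so Property~3 holds.

Let $R$ be an $r$-set and put $S=R\cap Y$. If $P\not\subseteq R$, then $S$ has a subset of size $k+1$. Deleting any vertex from it leaves a non-edge, unless it contains both $a$ and $b$, in which case deleting either of these does. So $R$ contains at least two non-edges.

If $P\subseteq R$, then $|S|=k$. When $\{a,b\}\not\subseteq S$, the only non-edge in $R$ is $S$. When $\{a,b\}\subseteq S$, the non-edges in $R$ are those of type~(II) with $T\subseteq S\cap Z$. There is one of these if $c\in S$, and there are $k-2\ge2$ if $c\notin S$.

This proves Property~1. It also shows that the tight sets are $S\cup P$ for $S$ of type~(I) and $T\cup\{a,b,c\}\cup P$ for $T\in\binom{Z}{k-3}$, one for each non-edge. This is Property~2.

For the last assertion, note that $\binom{n-r+k-3}{k-3}\ge\binom{k-2}{k-3}=k-2$.
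\end{proof}

Since $0<k-3<|Z|$, we have $\binom{|Z|}{k-3}\ge|Z|=n-r+k-3$, which gives a linear condition on $n$.

\begin{corollary}\label{cor:linear}
If $4\le k<r<n$ and $n\ge 2r-2k+3$, then there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $n$.
\end{corollary}

Thus the $k$-uniform analogue of Cooper's conjecture fails for every clique size $r>k$ once $k\ge4$.

Both types of non-edges have precedents in~\cite{GHV}. When the double star of that paper is rewritten in terms of non-edges, it uses disjoint sets $P,Q,X$ with $|P|=|X|=r-k$ and $|Q|=2k-1-r$. Its non-edges are the $k$-sets that avoid $P$ and do not contain $Q$, together with the sets $P\cup Q\cup\{v\}$ for $v\notin P\cup Q\cup X$. Our type~(I) is the first of these families with a pair in place of $Q$, and for $(k,r)=(4,5)$ the two constructions coincide. In general they differ in the second family. The double star fits all of $P$ and at least three more vertices into a single $k$-set, which forces $r\le 2k-3$. We use one vertex of $P$ at a time. Attaching one extra vertex to each set of a complete family is a device from the second construction of~\cite{GHV}, and from earlier work on $\tau$-critical hypergraphs~\cite{GLT}. The new point is that the attached vertices may be chosen with no constraint, because type~(I) alone handles every $r$-set that omits one of them.

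\section{The Johnson Graph Construction}

Let $\chi(m,j)$ be the least number of colors needed for the $j$-subsets of an $m$-set if any two that share $j-1$ elements must be colored differently. This is the chromatic number of the Johnson graph $J(m,j)$. Graham and Sloane~\cite{GS} observed that $\chi(m,j)\le m$: color each $j$-subset of $\mathbb{Z}_m$ by the sum of its elements.

The next theorem and the hypergraph in its proof are due to Gy\'arf\'as, Hartke, and Viss~\cite[Theorems~6 and~7]{GHV}. Only the verification is different.

\begin{theorem}[Gy\'arf\'as, Hartke, and Viss~\cite{GHV}]\label{thm:johnson}
Let $3\le k<r<n$ and put $m=n-r+k-1$. If
\[
\chi(m,k-1)\le n-m\le\binom{m}{k-1},
\]
then there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $n$.
\end{theorem}

\begin{proof}
Split $n$ vertices into a set $A$ of size $m$ and a set $B$ of size $n-m=r-k+1$. By subdividing the classes of an optimal coloring, we obtain a surjective proper coloring $\psi\colon\binom{A}{k-1}\to B$ of $J(m,k-1)$. Let the non-edges be the sets $T\cup\{\psi(T)\}$ with $T\in\binom{A}{k-1}$. They cover $A\cup B$, so Property~3 holds.

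Let $R$ be an $r$-set that omits $h$ vertices of $B$, so that $S=R\cap A$ has size $k-1+h$. If $h=0$, then the only non-edge in $R$ is $S\cup\{\psi(S)\}$, and each non-edge arises from exactly one such $R$.

Suppose that $h\ge1$. Any $(k-2)$-subset of $S$ extends to $h+1$ subsets of $S$ of size $k-1$. Their colors are distinct, so one of these colors is in $R$. Since $k\ge3$, it follows that the non-edges in $R$ cover $S$. Each of them covers only $k-1<|S|$ vertices of $S$, so there are at least two. Properties~1 and~2 follow.
\end{proof}

With $n-r$ fixed, the two theorems together cover an unbroken interval of clique sizes.

\begin{corollary}\label{cor:interval}
Let $k\ge4$ and $\ell\ge1$. For every $r$ with
\[
k<r\le\binom{\ell+k-1}{k-1}+k-1,
\]
there is a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $r+\ell$.
\end{corollary}

\begin{proof}
Put $n=r+\ell$ and $m=\ell+k-1$. If $r\le\ell+2k-3$, then Corollary~\ref{cor:linear} applies. Otherwise $\chi(m,k-1)\le m\le r-k+1\le\binom{m}{k-1}$, and Theorem~\ref{thm:johnson} applies because $n-m=r-k+1$.
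\end{proof}

\section{Conclusions and Open Questions}

The computations reported in~\cite{GHV} suggested that primitive examples exist throughout the region between the two constructions of that paper. Corollary~\ref{cor:interval} confirms this for all $k\ge4$. In particular, it settles eleven entries left open in the tables there: $r\in\{7,9\}$ for $(k,\ell)=(4,5)$, $8\le r\le 11$ for $(5,5)$, $r\in\{12,13\}$ for $(6,4)$, and $10\le r\le12$ for $(6,5)$, where $\ell=n-r$.

The proof of Theorem~\ref{thm:main} does not extend to $k=3$, where the inequality $k-2\ge2$ fails and the single non-edge of type~(II) lies in several tight sets. The case $r=4$ of the following question was raised in~\cite{GHV}.

\begin{question}
For which $r\ge4$ is the number of primitive uniquely $K_r^{(3)}$-saturated hypergraphs infinite?
\end{question}

The upper end of the interval in Corollary~\ref{cor:interval} is not always best possible. For $\ell=1$ and $k\ge4$, the largest possible order is $\lfloor (k+2)^2/4\rfloor$ by~\cite[Theorem~8]{GHV}, whereas the corollary stops at order $2k$. For $k\ge4$, what remains of the second question of~\cite{GHV} is the following.

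\begin{question}
Given $k\ge4$ and $\ell\ge2$, which $r>\binom{\ell+k-1}{k-1}+k-1$ admit a primitive uniquely $K_r^{(k)}$-saturated hypergraph of order $r+\ell$?
\end{question}

\end{document}
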